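# Forbidden Subgraphs and the "H"-graphs: Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lozin, Martin, Pandey, Paulusma, Siggers, Smith and van Leeuwen proved four theorems on the complexity of Hamilton Cycle, $k$-Induced Disjoint Paths, $C_5$-Colouring and Star 3-Colouring when subdivided "H"-graphs are forbidden as subgraphs. We give short, self-contained proofs of all four. The main part is their algorithm for Hamilton Cycle on graphs that exclude a certain nine-vertex tree. We replace its ten rules and its structural analysis by one step: a long cycle of a 2-factor absorbs another cycle. We also solve $k$-Induced Disjoint Paths on $\mathbb H_2$-subgraph-free graphs by a single round of contractions, and $C_5$-Colouring on $\mathbb H_3$-subgraph-free graphs by two deletion rules and 2-Satisfiability.

## 1 Introduction

All graphs are finite and simple. For a set $\mathcal H$ of graphs, a graph is *$\mathcal H$-subgraph-free* if none of its subgraphs, induced or not, is isomorphic to a member of $\mathcal H$. We call a vertex *big* if its degree is at least 3. A graph of maximum degree at most 3 is *subcubic*.

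The graph $\mathbb H_i$ consists of a *middle path* of length $i$ with two pendant vertices at each end. The tree $T$ consists of a path $p_0p_1\cdots p_5$ with a pendant vertex at each of $p_1,p_2,p_4$. It contains $\mathbb H_1$, $\mathbb H_2$ and $\mathbb H_3$.

**Context.** Johnson et al. [12] classified many problems on $\mathcal H$-subgraph-free graphs for all finite $\mathcal H$. Their framework needs a problem to be easy for bounded treewidth, to be hard for subcubic graphs, and to stay hard when edges are subdivided. Lozin et al. [17] studied four problems that fail only the last condition.

**The Four Problems.**

- *Hamilton Cycle* asks for a cycle through all vertices.
- *$k$-Induced Disjoint Paths* asks, for given disjoint terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$, for $s_i$-$t_i$ paths that are *mutually induced*, that is, vertex-disjoint and with no edge between two of them.
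- *$C_5$-Colouring* asks for a map from the vertices to $\mathbb Z_5$ under which adjacent vertices differ by $\pm1$.
- *Star 3-Colouring* asks for a proper 3-colouring with no 2-coloured path on four vertices.

**Our Results.** We reprove the four summary theorems of [17] (Theorems 2–5 of the arXiv version). Write $\mathcal A_i$ for the class of $(\mathbb H_i,\mathbb H_{i+1},\dots)$-subgraph-free graphs and $\mathcal B_i$ for the class of $(\mathbb H_i,\mathbb H_{2i},\dots)$-subgraph-free graphs. Below, $i\ge1$ is any fixed integer.

**Theorem 1.** *Hamilton Cycle is in P on $\mathcal A_i$, on $\mathcal B_i$ and on $T$-subgraph-free graphs. In particular, it is in P on $\mathbb H_\ell$-subgraph-free graphs for $\ell=1,2,3$.*

**Theorem 2.** *Fix $k\ge2$. Then $k$-Induced Disjoint Paths is in P on $\mathcal A_i$, on $\mathcal B_i$ and on $\mathbb H_\ell$-subgraph-free graphs for $\ell=1,2$. For each $\ell\ge4$, it is NP-complete on subcubic $(\mathbb H_4,\dots,\mathbb H_\ell)$-subgraph-free graphs.*

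**Theorem 3.** *$C_5$-Colouring is in P on $\mathcal A_i$, on $\mathcal B_i$ and on $\mathbb H_3$-subgraph-free graphs. It is NP-complete on $\{\mathbb H_j: 3\nmid j\}$-subgraph-free graphs.*

**Theorem 4.** *Star 3-Colouring is in P on $\mathcal A_i$ and on $\mathcal B_i$. It is NP-complete on $\{\mathbb H_j: j\text{ odd}\}$-subgraph-free graphs.*

The statements on $\mathcal A_i$ and $\mathcal B_i$ follow from a treewidth bound (Appendix A). The others are proved in Sections 2–5 and Appendix B.

In Section 2 we treat Hamilton Cycle. The proof in [17] uses ten rules, reduces the maximum degree to 12, bounds the components formed by big vertices by $\frac{12}{10}11^7$ vertices, and analyses how a Hamiltonian cycle meets these components. We need none of these steps. We compare a 2-factor with a closest Hamiltonian cycle, so we only examine a subgraph of maximum degree 4.

In Section 3 we contract all components formed by big vertices at once. In [17], edges are contracted one at a time, and a case analysis shows that no $\mathbb H_2$ is created. We do not need the contracted graph to be $\mathbb H_2$-subgraph-free.

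In Section 4 we show that a reduced graph is bipartite or has all its big vertices close to one edge. This avoids the classification of critical graphs on which the algorithm of [17] rests.

**Earlier Work.** Merging the cycles of a 2-factor is the classical patching technique; see Karp [13]. The exchange in our Claim 1 also underlies the butterfly reduction of [17], and the $\mathbb H_1$ case of Theorem 2 is argued as in [17]. Lemma 10 and the configurations deleted in Section 4 have counterparts in their study of critical graphs. Solving lists of size two by 2-Satisfiability is standard; see Edwards [8].

The gadgets in Appendix B come from Bienstock [3] and Lévêque et al. [14], whose construction is adapted in [17]. We shorten the argument by passing through paths with forbidden pairs [9]. The counting in Appendix A is the zero-sum argument of [17]. The two colouring reductions are known [1, 11] and are included for completeness.

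Lozin [15, 16] has done further work on classes closed under subgraphs. We were unable to consult those two papers, so our comparisons are with [17].

**Tools.** We use no result of [17]. Besides the two treewidth results stated in Appendix A, we use the following facts.

- In polynomial time one can find a *2-factor* (a spanning 2-regular subgraph) containing a prescribed set of edges, or decide that none exists [7, 19].
- For fixed $k$, *$k$-Disjoint Paths*, in which the paths need only be vertex-disjoint, is in P [18].
- 2-Satisfiability is in P [2], while 3-Satisfiability, 3-Colouring and 5-Colouring are NP-complete [10].

## 2 Hamilton Cycle

A *cherry* is a path on three vertices, and its middle vertex is its *centre*. If $Q$ is a cycle or a 2-factor, then $Q[v]$ is the cherry in $Q$ with centre $v$. We index the vertices of a cycle cyclically. As $T$ splits into three cherries, every $T$-subgraph-free graph has the following property.

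$(\star)$ *Let $A,M,B$ be cherries. If the centre of $A$ is adjacent to the centre of $M$, and the centre of $B$ is adjacent to an end of $M$, then two of $A,M,B$ share a vertex.*

**Lemma 5.** *Let $Q=q_0q_1q_2\cdots$ be a cycle in a $T$-subgraph-free graph, and let $q_1w$ be a chord of $Q$. Suppose $q_0$ is adjacent to the centre of a cherry $A$ that is disjoint from $Q[q_0]$, $Q[q_1]$ and $Q[w]$. Then $w=q_{-1}$ or $|Q|=5$.*

*Proof.* Apply $(\star)$ to $(A,Q[q_0],Q[w])$ and to $(Q[w],Q[q_1],A)$. It follows that $Q[w]$ meets both $Q[q_0]$ and $Q[q_1]$. As $w\notin\{q_0,q_1,q_2\}$, we get $w\in\{q_{-2},q_{-1}\}\cap\{q_{-1},q_3\}$. If $w\ne q_{-1}$, then $q_{-2}=q_3$, so $|Q|=5$. ∎

Let $Z$ and $Z'$ be distinct cycles of a 2-factor of a graph $G$. An *opening* of $Z'$ is a path obtained by deleting one edge of $Z'$. If $|Z'|\le5$, we count every path of $G$ with vertex set $V(Z')$ as an opening.

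We say that $Z$ can *absorb* $Z'$ if $Z$ has an edge $uu'$ such that some opening of $Z'$ has one end adjacent to $u$ and the other end adjacent to $u'$. Replacing $uu'$ by the route through the opening merges the two cycles. An absorption, if there is one, can be found in polynomial time.

**Lemma 6.** *Let $G$ be a Hamiltonian $T$-subgraph-free graph, and let $F$ be a 2-factor of $G$ with at least two cycles. Then every cycle $Z$ of $F$ with $|Z|\ge6$ can absorb another cycle of $F$.*

*Proof.* Suppose that $Z$ cannot. Choose a Hamiltonian cycle $C$ with as many edges of $F$ as possible. Note that $|C|\ge9$. Call the edges of $E(C)\setminus E(F)$ *red* and those of $E(F)\setminus E(C)$ *blue*. Every vertex is incident with equally many red and blue edges.

A red edge is either a chord of a cycle of $F$ or joins two different cycles of $F$. In the latter case we call it a *cross edge*. If $q_0z$ is a cross edge, then Lemma 5 applies to the cycle of $F$ through $q_0$, in either direction, with $A=F[z]$.

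**Claim 1.** *Let $v$ be incident with a cross edge. If the two $C$-neighbours of $v$ are adjacent in $F$, then the two $F$-neighbours of $v$ are not adjacent in $C$.*

*Proof.* Otherwise, remove $v$ from $C$, join its $C$-neighbours, and insert $v$ between its $F$-neighbours. We obtain a Hamiltonian cycle by removing three edges, at least one of them red, and adding three edges of $F$. This contradicts the choice of $C$. ◁

**Claim 2.** *Let $ab$ and $a'b'$ be cross edges such that $aa'\in E(F)$ and $a$ or $b$ lies on $Z$. Then $b$ and $b'$ lie on the same cycle of $F$, at distance 0 or 2 along it.*

*Proof.* The cherries $F[b]$ and $F[b']$ are disjoint from $F[a]$, so they meet each other by $(\star)$. Hence $b$ and $b'$ lie on one cycle, at distance at most 2. If $bb'\in E(F)$, then replacing $aa',bb'$ by $ab,a'b'$ is an absorption by $Z$. ◁

**Claim 3.** *No two consecutive vertices of $Z$ are both incident with cross edges.*

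*Proof.* Write $Z=u_0u_1\cdots$ and suppose that $u_0v_0$ and $u_1w$ are cross edges. Let $Z'=v_0v_1\cdots$ be the cycle of $F$ through $v_0$. By Claim 2 we may assume that either $w=v_0$, or $w=v_2$ and $|Z'|\ge4$. We first observe the following.

$(\ast)$ *A vertex that is an $F$-neighbour of both $v_0$ and $w$ has no cross edge.*

Indeed, by Claim 2 such an edge would end in $\{u_{-2},u_0,u_2\}\cap\{u_{-1},u_1,u_3\}$. This set is empty because $|Z|\ge6$.

*Case 1: $w=v_0$.* The cycle $C$ contains $u_0v_0u_1$, so $v_0v_1$ and $v_0v_{-1}$ are blue. By $(\ast)$, neither $v_1$ nor $v_{-1}$ has a cross edge, and by Claim 1 they are not adjacent in $C$. So $v_1$ has a red edge that is a chord of $Z'$ and does not end in $v_{-1}$. Lemma 5 gives $|Z'|=5$. But then both $v_1$ and $v_{-1}$ have $v_2,v_3$ as their $C$-neighbours. Thus $C$ contains a 4-cycle, a contradiction.

*Case 2: $w=v_2$.* By $(\ast)$, $v_1$ has no cross edge. Suppose that $Z'$ has a chord at $v_1$. If $|Z'|\ge6$, then Lemma 5, applied at $v_0$ and at $v_2$, says that the chord ends both in $v_{-1}$ and in $v_3$, which is impossible. So $|Z'|\le5$, and one of
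$$v_0v_3v_1v_2,\qquad v_0v_4v_3v_1v_2,\qquad v_0v_1v_4v_3v_2$$
is an opening of $Z'$. Then $Z$ absorbs $Z'$, a contradiction.

Hence $v_1$ has no red edge, and $C$ contains the path $u_0v_0v_1v_2u_1$. If $|Z'|=4$, the same argument shows that $C$ also contains $v_0v_3v_2$. So $|Z'|\ge5$.

The edges $v_0v_{-1}$ and $v_2v_3$ are blue, so there are red edges $v_{-1}y$ and $v_3y'$. We have $y\notin\{v_0,v_1,v_2\}$, since we know the $C$-neighbours of these vertices. Applying $(\star)$ to
$$A=y\,v_{-1}v_{-2},\qquad M=v_1v_0u_0,\qquad B=v_2u_1u_2$$
gives $y\in\{u_0,u_1,u_2\}$. Claim 2 excludes $y=u_1$. Thus $y\in\{u_0,u_2\}$ and, by symmetry, $y'\in\{u_1,u_{-1}\}$.

Claim 2 for $u_1v_2$ and $yv_{-1}$ now shows that $v_2$ and $v_{-1}$ are at distance 2 on $Z'$, so $|Z'|=5$. Then $v_3v_{-1}\in E(F)$, whereas $y$ and $y'$ are at distance 1 or 3 on $Z$. This contradicts Claim 2. ◁

We now finish the proof of the lemma. As $C$ is connected, there is a cross edge $u_0v_0$ with $u_0$ on $Z$. Write $Z=u_0u_1\cdots$ so that $u_0u_1$ is blue. Then $u_1$ has a red edge.

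By Claim 3, neither $u_1$ nor $u_{-1}$ has a cross edge. So by Lemma 5, the only red edge at $u_1$ is the chord $u_1u_{-1}$. A cross edge at $u_2$ would, by Lemma 5, force this chord to be $u_1u_3$. Likewise, a cross edge at $u_{-2}$ would force it to be $u_{-1}u_{-3}$. Therefore:

$(\dagger)$ *None of $u_{-2},u_{-1},u_1,u_2$ has a cross edge.*

Suppose that $u_0u_{-1}\in E(C)$. Then $C$ contains $v_0u_0u_{-1}u_1$. So $u_{-1}u_{-2}$ is blue and there is a red edge $u_{-2}y$. By $(\dagger)$, $y$ lies on $Z$. Moreover $y\notin\{u_{-1},u_0,u_1\}$, since we know the red edges at these vertices. The cherries $F[v_0]$, $F[u_0]$ and $y\,u_{-2}u_{-3}$ contradict $(\star)$.

Hence both $u_0u_1$ and $u_0u_{-1}$ are blue. Let $x$ be the $C$-neighbour of $u_0$ other than $v_0$. Then $x\notin\{u_1,u_{-1}\}$, and by reversing $Z$ if necessary we may assume that $x\ne u_2$. Let $v_0v_1$ be a blue edge. It is a chord of $C$.

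The cherry $A=u_{-1}u_1u_2$ avoids $x$ and $u_0$. By $(\dagger)$, it also avoids $C[v_0]$ and $C[v_1]$, as $v_0$ and $v_1$ lie outside $Z$. So Lemma 5 applies with $Q=C$, $q_0=u_0$, $q_1=v_0$ and $w=v_1$, and it gives $v_1=x$. Now the $C$-neighbours $v_0,v_1$ of $u_0$ are adjacent in $F$, and its $F$-neighbours $u_1,u_{-1}$ are adjacent in $C$. This contradicts Claim 1. ∎

**Theorem 7.** *Hamilton Cycle is in P on $T$-subgraph-free graphs.*

*Proof.* We may assume that $G$ has at least six vertices. For each path $P$ on six vertices, compute a 2-factor containing $P$, if one exists. Let the cycle through $P$ absorb other cycles for as long as possible. Answer yes if this ever produces a Hamiltonian cycle, and no otherwise.

This takes polynomial time. If $G$ is Hamiltonian, then some $P$ lies in a 2-factor, and by Lemma 6 the absorptions continue until only one cycle is left. ∎

## 3 $k$-Induced Disjoint Paths

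**Theorem 8.** *For fixed $k$, $k$-Induced Disjoint Paths is in P on $\mathbb H_1$-subgraph-free graphs and on $\mathbb H_2$-subgraph-free graphs.*

*Proof.* If there is a solution, then there is one in which each path is chordless. For every terminal, guess its neighbour on such a solution and delete all its other neighbours. Discard the guess if a terminal is deleted. There are at most $n^{2k}$ guesses for an $n$-vertex graph, and a correct guess deletes no vertex of the solution. So we may assume that all terminals have degree at most 1 in the graph $G$.

Now, if a vertex of an $s_i$-$t_i$ path has a neighbour off that path, then it is an inner vertex of the path and is big. In particular, an edge between two disjoint terminal paths is the middle edge of an $\mathbb H_1$. So if $G$ is $\mathbb H_1$-subgraph-free, it suffices to solve $k$-Disjoint Paths.

Let $G$ be $\mathbb H_2$-subgraph-free. Call the components of the subgraph induced by the big vertices *clusters*. Let $G^*$ arise by contracting every cluster to one vertex. We show that $G$ has mutually induced terminal paths if and only if $G^*$ has disjoint terminal paths. The theorem then follows from [18].

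Disjoint paths in $G^*$ expand to disjoint paths in $G$ such that no cluster meets two of them. An edge between two of these paths would have big ends and so lie in a cluster. Hence the paths are mutually induced.

Conversely, let $P_1,\dots,P_k$ be mutually induced. A vertex $v$ at distance exactly 2 from $P_i$ is not big. Otherwise, a path of length 2 from $v$ to $P_i$, two further edges at $v$ and two edges of $P_i$ would form an $\mathbb H_2$. So a cluster that meets $P_i$ lies within distance 1 of $P_i$, and it meets no other $P_j$. The images of the paths in $G^*$ are therefore disjoint walks, which contain disjoint terminal paths. ∎

The next result is proved in Appendix B.

**Theorem 9.** *For all $k\ge2$ and $\ell\ge4$, $k$-Induced Disjoint Paths is NP-complete on subcubic $(\mathbb H_4,\dots,\mathbb H_\ell)$-subgraph-free graphs.*

## 4 $C_5$-Colouring

In this section, *colouring* means $C_5$-colouring. A triangle has no colouring, components can be treated separately, and small graphs can be solved by brute force. So let $G$ be connected, triangle-free and $\mathbb H_3$-subgraph-free, with more than ten vertices. We use two rules.

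- **(R1)** Delete a vertex of degree 1, or a vertex of degree 2 that lies on a 4-cycle.
- **(R2)** Let $X$ be a set of at most eight vertices such that $G[X]$ has a colouring and exactly two edges $wa,w'a'$ leave $X$. If their outer ends $a,a'$ have degree 2, delete $X\cup\{a,a'\}$.

Under either rule, every colouring $c$ of the smaller graph extends to $G$. For (R1), a vertex of degree 1 can always be coloured, and a vertex of degree 2 copies the colour of the opposite vertex of the 4-cycle.

For (R2), note that $a$ and $a'$ are distinct and non-adjacent, as $G$ is connected and has more than ten vertices. Let $v,v'$ be their neighbours outside $X$. Take a colouring $f$ of $G[X]$ and add a constant $t\in\mathbb Z_5$ to it. We can colour $a$ if $f(w)+t-c(v)\in\{0,\pm2\}$, which holds for three of the five values of $t$. Similarly, three values allow us to colour $a'$. So some value works for both.

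Call $G$ *reduced* if it has the properties above and neither rule applies. A *thread* is a path with big ends whose inner vertices have degree 2. By (R2) with $|X|=1$, a reduced graph has no three consecutive vertices of degree 2. Hence each of its edges lies on a thread, and every thread has length at most 3.

**Lemma 10.** *In a reduced graph, let $a$ and $d$ be non-adjacent big vertices joined by a path $abcd$. Then they have a common neighbour. If no common neighbour is big, then there is exactly one, and $a$ and $d$ have degree 3.*

*Proof.* The sets $N(a)\setminus\{b\}$ and $N(d)\setminus\{c\}$ avoid the path and have size at least 2. We cannot choose disjoint pairs from them, as this would give an $\mathbb H_3$. So they intersect, and if they share exactly one vertex, then both have size 2. Finally, two common neighbours lie on a 4-cycle and are therefore big by (R1). ∎

In particular:

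$(\ddagger)$ *In a reduced graph, a vertex at distance exactly 3 from a big vertex has degree 2.*

**Lemma 11.** *A reduced graph $G$ is bipartite or has an edge $xy$ such that every big vertex is within distance 2 of both $x$ and $y$.*

*Proof.* First suppose that no two big vertices are adjacent. If some thread has length 3, then by Lemma 10 its ends have degree 3 and a common neighbour of degree 2. The resulting 5-cycle is a set $X$ as in (R2). So all threads have length 2, and $G$ is bipartite.

Now let $x$ and $y$ be adjacent big vertices. Call a big vertex *near* if it is within distance 2 of both. By $(\ddagger)$, every other big vertex is at distance at least 4 from both. Suppose that there is such a vertex. Then some thread joins a near vertex $w$ to a big vertex $v$ that is not near. By $(\ddagger)$, $v$ and $w$ are at distance at most 2. So $w$ is at distance exactly 2 from each of $v,x,y$, say via $a,x',y'$, respectively. Here $x'\ne y'$, as $G$ is triangle-free.

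Every common neighbour of $w$ with $x$ or with $y$ is at distance 3 from $v$, and so has degree 2. Lemma 10, applied to the paths $xyy'w$ and $yxx'w$, shows that $x,y,w$ have degree 3. The vertex $a$ is at distance 3 from $x$ and so has degree 2. Thus $N(w)=\{x',y',a\}$, and the vertices at distance 2 from $w$ are exactly $x,y,v$. It follows that the third neighbours $x''$ of $x$ and $y''$ of $y$ are at distance 3 from $w$. They too have degree 2.

The thread that starts with $xx''$ ends at a big vertex $w'$ within distance 3 of $x$, so $w'$ is near. We have $w'\ne y$ by triangle-freeness and (R1). We also have $w'\neq w$, since the threads at $w$ are $wx'x$, $wy'y$ and $wav$. Being near, $w'$ must therefore be adjacent to both $x''$ and $y''$. By Lemma 10, applied to $xyy''w'$, it has degree 3.

The set $X=\{x,y,x',y',x'',y'',w,w'\}$ consists of all vertices within distance 2 of $x$. The third neighbour $a'$ of $w'$ lies outside $X$, so it has degree 2 by $(\ddagger)$. The only edges leaving $X$ are $wa$ and $w'a'$. Finally, $G[X]$ consists of two 5-cycles sharing the edge $xy$, so it has a colouring. Hence (R2) applies, a contradiction. ∎

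**Theorem 12.** *$C_5$-Colouring is in P on $\mathbb H_3$-subgraph-free graphs.*

*Proof.* The rules only delete vertices. By applying them exhaustively, and treating components as described above, we may assume that $G$ is reduced. If $G$ is bipartite, it has a colouring. Otherwise, find an edge $xy$ as in Lemma 11. By symmetry we may give $x$ colour 0 and $y$ colour 1.

A neighbour of $x$ or $y$ now has at most two possible colours. Every other big vertex is at distance 2 from both, so its colour lies in $\{0,2,3\}\cap\{1,3,4\}=\{3\}$. A colour assignment to the big vertices extends to $G$ exactly when, for each thread, the colours of its ends are joined in $C_5$ by a walk of the same length as the thread. These are binary constraints on variables with at most two values, so they form an instance of 2-Satisfiability. ∎

**Proposition 13.** *$C_5$-Colouring is NP-complete on $\{\mathbb H_j:3\nmid j\}$-subgraph-free graphs.*

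*Proof.* Replace each edge of a graph $G$ by a path of length 3. Two vertices of $C_5$ are joined by a walk of length 3 exactly when they are distinct. So the new graph has a $C_5$-colouring if and only if $G$ is 5-colourable. Every path between two of its big vertices has length divisible by 3. ∎

## 5 Star 3-Colouring

**Proposition 14.** *Star 3-Colouring is NP-complete on $\{\mathbb H_j:j\text{ odd}\}$-subgraph-free graphs.*

*Proof.* Following [1], replace each edge $uv$ of a graph $G$ by three paths of length 2. In the resulting graph $G'$, every path between big vertices has even length.

A proper 3-colouring of $G$ extends to a proper 3-colouring of $G'$. Every four-vertex path of $G'$ has a new vertex in its interior. This vertex and its two neighbours have three different colours, so we have a star 3-colouring.

Conversely, take a star 3-colouring of $G'$ and an edge $uv$ of $G$. If $u$ and $v$ had the same colour, then two of their three new neighbours would also share a colour, giving a 2-coloured 4-cycle. So we obtain a proper 3-colouring of $G$. ∎

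## 6 Conclusions

Together with Proposition 15 below, Theorem 7 gives Theorem 1, Theorems 8 and 9 give Theorem 2, Theorem 12 and Proposition 13 give Theorem 3, and Proposition 14 gives Theorem 4.

Lozin et al. also list the $C_5$-critical $\mathbb H_3$-subgraph-free graphs, and they describe obstructions to star 3-colourability in $\mathcal B_2$. These descriptions are not part of the four theorems. Our proofs do not need them, and we have not reproved them.

Lemma 6 shows that in a Hamiltonian $T$-subgraph-free graph, any 2-factor with a cycle of length at least 6 can be patched greedily into a Hamiltonian cycle. Does a similar statement, with larger local moves, hold for $\mathbb H_4$-subgraph-free graphs?

## A Bounded Treewidth Results

We use two known results. First, for every forest $K$, a graph with no $K$-minor has pathwidth at most $|V(K)|-2$ [4]. Second, every property expressible in monadic second-order logic, with quantification over vertex sets and edge sets, can be decided in linear time on graphs of bounded treewidth [5, 6]. All four problems are expressible in this logic.

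**Proposition 15.** *Graphs in $\mathcal A_i$ or $\mathcal B_i$ have pathwidth at most $2i+2$. Hence all four problems are in P on these classes.*

*Proof.* As $\mathcal A_i\subseteq\mathcal B_i$, it suffices to consider $G\in\mathcal B_i$. Let $K$ be a path on $i+3$ vertices with a pendant vertex at each inner vertex, so $|V(K)|=2i+4$. Suppose that $G$ has a $K$-minor. As $K$ is subcubic, $G$ contains a subdivision of $K$. Two of its $i+1$ vertices of degree 3 have positions along the subdivided path that agree modulo $i$. They are the ends of the middle path of some $\mathbb H_{ji}$, a contradiction. ∎

## B The Proof of Theorem 9

Membership in NP is clear. It suffices to treat $k=2$, since further terminal pairs can be added as isolated edges. Let $\phi$ be an instance of 3-Satisfiability whose literal occurrences are numbered $1,\dots,m$.

**Forbidden pairs.** Build a graph $D$ as a chain of *blocks*. A block consists of internally disjoint paths, its *branches*, between two junction vertices, and consecutive blocks share a junction. Each variable has a block with a "true" branch and a "false" branch. Each clause has a block with one branch per literal.

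For each occurrence $i$, mark an edge $e_i^+$ on its clause branch, and an edge $e_i^-$ on the variable branch that makes it false. Take the branches long enough for the marked edges to be disjoint. Attach pendant vertices $s$ and $t$ to the first and last junction, and expand the junctions into trees so that $D$ is subcubic.

Every $s$-$t$ path traverses at least one branch of each block, and every choice of one branch per block gives an $s$-$t$ path. So $\phi$ is satisfiable if and only if $D$ has a *good* path, that is, an $s$-$t$ path that omits at least one of $e_i^+,e_i^-$ for every $i$.

**The construction.** For each $i$, add two hexagons $L_i$ and $R_i$ to $D$. Label each of them $a,a^+,b^-,b,b^+,a^-$ in cyclic order. For each $\sigma\in\{+,-\}$, build the *track* $(i,\sigma)$ from six new vertices $p,p',q,q',r,r'$ as follows.

- Add the paths $a^\sigma(L_i)\,p\,p'\,a^\sigma(R_i)$ and $b^\sigma(L_i)\,q\,q'\,b^\sigma(R_i)$.
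- Add the paths $p\,r\,q$ and $p'r'q'$.
- Delete $e_i^\sigma$, and join one of its ends to $r$ and the other to $r'$.

For $i<m$, join $a(R_i)$ to $a(L_{i+1})$ and $b(R_i)$ to $b(L_{i+1})$. Attach new terminals $s_1$ to $a(L_1)$, $s_2$ to $b(L_1)$ and $t_2$ to $b(R_m)$. Join $a(R_m)$ to $s$ and put $t_1=t$. Finally, subdivide every edge $\ell$ times, except the edges of the hexagons and of the paths $prq$ and $p'r'q'$. The resulting graph $G$ is subcubic and has polynomial size.

Suppose that $G$ contains $\mathbb H_h$ with $4\le h\le\ell$. Its middle path is too short to traverse a subdivided edge, so it lies in a hexagon and $h\in\{4,5\}$. Its ends have degree 3, so all their edges belong to the copy of $\mathbb H_h$. For $h=4$, the sixth vertex of the hexagon would be a leaf at both ends. For $h=5$, each end would be a leaf at the other. Both are impossible.

**From a good path to a solution.** Take a good path, and choose $\sigma_i$ so that it omits $e_i^{\sigma_i}$. Route $P_1$ from $s_1$ to $s$ along the $a$-sides of the tracks $(i,\sigma_i)$, and $P_2$ from $s_2$ to $t_2$ along their $b$-sides. Continue $P_1$ along the good path, replacing each marked edge by the route through $r,p,p',r'$ in the corresponding track. In each hexagon the two paths use opposite edges, and neither uses $r$ or $r'$ of a track $(i,\sigma_i)$. So $P_1$ and $P_2$ are mutually induced.

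**From a solution to a good path.** Follow mutually induced paths $P_1,P_2$ from $s_1,s_2$. A vertex with a neighbour on each path lies on neither; call it *blocked*. We make two observations.

1. If the paths enter a previously unvisited hexagon at opposite vertices, then they must use two opposite edges of it. The other two vertices are blocked, so the paths leave at opposite vertices.
2. If they enter a track together, one on each side, then $r$ and $r'$ are blocked in turn. So both paths run to the other end of the track.

Suppose that $P_1$ and $P_2$ enter $L_i$ at $a$ and $b$, respectively, as they do for $i=1$. They then traverse one track $(i,\sigma_i)$ together. They leave $R_i$ either at $a$ and $b$, respectively, or together into the other track. The second option leads them to the two blocked vertices of $L_i$, so the first holds.

By induction, $P_1$ reaches $s$. At that point every hexagon vertex has been used or is blocked, and so are $r$ and $r'$ in every track $(i,\sigma_i)$. The rest of $P_1$ can therefore enter only the other tracks, and only to pass between their vertices $r$ and $r'$. It thus describes an $s$-$t$ path of $D$ that omits every $e_i^{\sigma_i}$. ∎
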